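# Meta-Kernelization without Finite Integer Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender, Fomin, Lokshtanov, Penninkx, Saurabh and Thilikos gave quadratic kernels for annotated coverable CMSO problems on graphs of bounded genus. They asked whether all quasi-coverable CMSO problems have linear kernels. We show that, on classes defined by excluded topological minors, every treewidth-bounding CMSO minimization or maximization problem compresses to $O(k\log k)$ bits. Every such maximization problem also has a quadratic kernel without annotations. Unless $\mathsf{NP}=\mathsf{coNP}$, the first bound and the exponent of the second are optimal, already on planar graphs, and the question has a negative answer. For example, planar Independent Directed Domination has a kernel with $O(k\log k)$ vertices and none with $o(k\log k)$ vertices. For minimization, annotations cannot be removed: some coverable planar problem has no polynomial kernel unless $\mathsf P=\mathsf{NP}$.

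## 1 Introduction

A kernelization shrinks an instance, in polynomial time, to an equivalent one whose size depends only on a parameter $k$. Since the work of Alber, Fellows and Niedermeier on Dominating Set [1], many planar problems have been shown to have kernels of size $O(k)$. Most of these results follow from one general theorem. This paper concerns the problems which that theorem leaves out.

**Meta-kernelization.** Bodlaender et al. [6] proved three theorems on graphs of bounded genus.

1. The annotated version of a coverable CMSO minimization or maximization problem has a quadratic kernel. For exact-size problems the kernel is cubic.
2. The problem itself has a polynomial kernel of unspecified degree, provided that it is NP-hard and its annotated version is in NP.
3. A quasi-coverable problem with *finite integer index* (FII) has a linear kernel.

Their first open question is whether CMSO-definability can replace FII in the third theorem, even on planar graphs.

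The third theorem has since been extended to minor-free graphs [14], topological-minor-free graphs [20] and dynamic graphs [4]. These extensions need FII or a condition implying it. Without FII, linear kernels are known for particular problems [24]. The best general bounds we know of are still quadratic: the first theorem above, and the compression of counting problems to $O(k^2)$ numbers by Kim, Serna and Thilikos [21].

**Lower bounds.** The composition method [5, 10, 15] bounds the exponent of a compression from below. Fomin and Golovach [12] recently weakened its hypothesis to $\mathsf{NP}\ne\mathsf{coNP}$. Building on this, Tian, Pan and Xiao [25] obtained bounds that are tight even in their logarithmic factors, for edge modification in general graphs. We use both developments.

**CMSO problems.** Throughout, $\mathcal G$ is a class defined by a nonempty finite set of forbidden topological minors. Examples are the planar graphs and the graphs of bounded genus or bounded degree. Let $\psi$ be a formula of Counting Monadic Second Order Logic with one free vertex-set variable. A set $S$ is *feasible* in $G$ if $G\in\mathcal G$ and $(G,S)\models\psi$.

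Given $(G,k)$, the *$p$-min-CMSO*, *$p$-max-CMSO* and *$p$-eq-CMSO* problems of $\psi$ ask for a feasible set of size at most, at least and exactly $k$. In the *annotated* version of a min or eq problem, the input also contains a set $Y$, and $S\subseteq Y$ is required.

An *$\eta$-modulator* of $G$ is a set $X$ with $\mathrm{tw}(G-X)\le\eta$. A problem is *treewidth-bounding* if, for some $\eta$, either all its yes-instances or all its no-instances with $G\in\mathcal G$ have an $\eta$-modulator of size at most $\eta k$. Quasi-coverable problems are treewidth-bounding (Lemma 5.1), so our upper bounds apply to them.

**Our results.** The first theorem replaces the quadratic bound by the optimal one.

**Theorem 1.1.** *Every treewidth-bounding $p$-min-CMSO or $p$-max-CMSO problem on $\mathcal G$ has a compression with $O(k\log k)$ bits. Unless $\mathsf{NP}=\mathsf{coNP}$, there are coverable planar problems of both kinds with no compression with $o(k\log k)$ bits.*

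The logarithm is needed for natural problems. Acyclic Dominating Set asks for a dominating set of size at most $k$ that induces a forest. Independent Directed Domination [19] asks for an independent set $S$ of size at most $k$ in a digraph, such that every vertex outside $S$ has an out-neighbour in $S$. Both receive polynomial kernels in [6].

**Theorem 1.2.** *Planar Independent Directed Domination has a kernel with $O(k\log k)$ vertices. Unless $\mathsf{NP}=\mathsf{coNP}$, neither it nor planar Acyclic Dominating Set has a compression with $o(k\log k)$ bits or a kernel with $o(k\log k)$ vertices.*

For kernels, maximization and minimization behave differently. Maximization needs neither annotations nor the complexity hypotheses of [6].

**Theorem 1.3.** *Every treewidth-bounding $p$-max-CMSO problem on $\mathcal G$ has a kernel with $O(k^2)$ vertices. Unless $\mathsf{NP}=\mathsf{coNP}$, some coverable planar $p$-max-CMSO problem has no kernel with $O(k^{2-\varepsilon})$ vertices for any $\varepsilon>0$.*

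**Theorem 1.4.** *There are coverable planar $p$-min-CMSO and $p$-eq-CMSO problems that have no polynomial kernel unless $\mathsf P=\mathsf{NP}$.*

If $\mathsf P=\mathsf{NP}$, then all CMSO problems are in P, because they lie in the polynomial hierarchy. So a positive answer to the question of [6] is *equivalent* to $\mathsf P=\mathsf{NP}$.

The last theorem covers the remaining cases. Its upper bounds adapt the arguments of [6, 21]; the new part is their optimality.

**Theorem 1.5.** *Treewidth-bounding annotated $p$-min-CMSO and $p$-eq-CMSO problems on $\mathcal G$ have kernels with $O(k^2)$ and $O(k^3)$ vertices, respectively. Treewidth-bounding $p$-eq-CMSO problems have compressions with $O(k^2)$ bits. Unless $\mathsf{NP}=\mathsf{coNP}$, none of these three exponents can be lowered, even for coverable planar problems.*

The table summarizes the worst cases. Pure powers of $k$ are optimal in the exponent.

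| | Compression (bits) | Kernel (vertices) | Annotated kernel (vertices) |
|---|---|---|---|
| min | $\Theta(k\log k)$ | not polynomial | $k^2$ |
| max | $\Theta(k\log k)$ | $k^2$ | not needed |
| eq | $k^2$ | not polynomial | $k^3$ |

The upper bound of Theorem 1.1 is short given known decompositions: each of $O(k)$ protrusions is summarized by $O(1)$ numbers of value at most $k+1$. The main work is to show that all bits of these numbers matter. A solution can only take or leave each weight, and only one linear inequality is tested. We use the lines of an affine plane to make this inequality read a logarithmic number of bits, at a constant cost in the parameter per stored word.

Section 2 gives definitions, and Section 3 derives the theorems from a series of lemmas. Section 4 contains the reduction rules and Section 5 the combinatorial results. Section 6 constructs problems without small kernels, and Section 7 treats concrete problems. Section 8 lists open questions.

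## 2 Definitions and Notations

### 2.1 Preliminaries

We write $[n]=\{1,\dots,n\}$. A *compression* is a deterministic polynomial-time algorithm mapping instances to strings, so that instances with the same image have the same answer. A *kernel* outputs an equivalent instance of the same problem, possibly with a larger parameter.

For $n$-vertex graphs the parameter can be capped at $n+1$. A planar graph or digraph can be encoded with $O(n)$ bits in polynomial time [26]. So for our planar problems, a kernel with $f(k)$ vertices gives a compression with $O(f(k))$ bits.

The class $\mathcal G$ is CMSO-definable and recognizable in polynomial time [18], and its graphs have $O(n)$ edges. We assume that $\psi$ includes the condition $G\in\mathcal G$.

Let $B^r_G(S)$ be the set of vertices at distance at most $r$ from $S$. For an embedded graph, possibly disconnected, let $R^r_G(S)$ be the set of vertices at distance at most $r$ from $S$ in the vertex–face incidence graph. Note that $B^r_G(S)\subseteq R_G^{2r}(S)$.

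Following [6], a problem on a class of bounded genus is *quasi-coverable* if the following holds for some $r$. Either all yes-instances or all no-instances in the class have an embedding of Euler genus at most $r$ and a set $S$ with $|S|\le rk$ and $\mathrm{tw}(G-R^r_G(S))\le r$. The problem is *coverable* if we can require $R^r_G(S)=V(G)$.

### 2.2 Protrusion decompositions

An *$(\alpha,\beta)$-protrusion decomposition* of $G$ is a partition $R_0,\dots,R_\rho$ of $V(G)$ with $|R_0|,\rho\le\alpha$ and the following properties for $i\ge1$. The set $B_i=N(R_i)$ lies in $R_0$ and has size at most $\beta$, and $G_i=G[R_i\cup B_i]$ has treewidth at most $\beta$.

**Proposition 2.1** ([20], [21, Section 3]; see also [4]). *For every $\eta$ there is a $c$ such that the following can be done in polynomial time for $G\in\mathcal G$.*

*(a) Given $k\ge1$, find a $c$-modulator of size at most $ck$, or conclude that there is no $\eta$-modulator of size at most $\eta k$.*

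*(b) Given a nonempty $\eta$-modulator $X$, find a $(c|X|,c)$-protrusion decomposition with $X\subseteq R_0$.*

Thus, for a treewidth-bounding problem, we either know the answer or obtain an $(O(k),O(1))$-protrusion decomposition. For bounded $k$ the latter gives bounded treewidth and the problem is solved in polynomial time. We therefore assume $k\ge2$.

### 2.3 Boundaried graphs and types

A *$\beta$-boundaried graph* $F$ has a set $\partial F$ of vertices with distinct labels from $[\beta]$. The graph $F\oplus F'$ is obtained by identifying equally labelled vertices. We view $G_i$ as having boundary $B_i$. The *cost* of $S\subseteq V(F)$ is $|S\setminus\partial F|$.

Two pairs $(F,S)$ and $(F',S')$ have the same *type* if they use the same labels, $S$ and $S'$ contain the same labels, and for all $(F'',S'')$,
$$(F\oplus F'',S\cup S'')\models\psi\iff(F'\oplus F'',S'\cup S'')\models\psi .$$
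Hence exchanging the part of a solution inside $G_i$ for a pair of the same type preserves feasibility.

For fixed $\psi$ and $\beta$ there are finitely many types [6, Lemma 3.2]. Any two are distinguished by their labels or by one fixed pair $(F'',S'')$, so each type is CMSO-definable. The optimization version of Courcelle's theorem gives the following.

**Proposition 2.2** ([2, 7]). *Given a $\beta$-boundaried graph $F$ of bounded treewidth, a set $Y$, a type $\tau$ and an integer $j$, one can in polynomial time find a set $S\subseteq Y$ of type $\tau$ and cost $j$, or report that none exists.*

As in [6], finite objects that depend only on the problem are built into our algorithms.

### 2.4 Coloured graphs and grids

Our constructions use finitely many vertex colours. To remove them, attach $j+1$ new leaves to each vertex of colour $j\ge1$. The original vertices and their colours are first-order definable in the result. Planarity and coverability are preserved, and sizes change by a constant factor.

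For $x\in\{0,1\}^N$, the *grid of $x$* is the $N\times N$ grid in which each vertex is coloured by its coordinates modulo 3. The vertices of the first row are also coloured by the bits of $x$.

**Proposition 2.3** (see [9, Section 5.2.3]). *The class of these grids, with its horizontal and vertical successor relations, is MSO-definable.*

These grids are also recognizable in polynomial time. For a fixed one-tape Turing machine, an MSO formula can guess the first $N$ configurations of a run, one per row, and verify them by the usual local tests.

### 2.5 Planar formulas

A *planar formula* $\varphi$ is a CNF formula with one to three distinct variables per clause and a planar variable–clause incidence graph. Its size $|\varphi|$ is the number of vertices and edges of this graph. Given weights on the variables, the *weight* of an assignment is the total weight of the true variables.

A *drawn system* is a set of Boolean constraints, each on $O(1)$ variables, with a drawing of its incidence graph. Its size counts vertices, edges and crossings. A *wire* is a chain of variables joined by equality constraints.

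Write each constraint as a 3-CNF formula of constant size, and replace each crossing by Lichtenstein's crossover gadget. This gives the following.

**Proposition 2.4** ([23]). *A drawn system of size $\sigma$ can be turned in polynomial time into a planar formula of size $O(\sigma)$ whose satisfying assignments, restricted to the original variables, are exactly the solutions of the system.*

## 3 Derivation of our results

### 3.1 Two criteria for lower bounds

The first criterion is used for exponents.

**Proposition 3.1** ([12, Theorem 4 and Section 7]). *Let $\delta>0$. Suppose that lists of $\ell$ CNF formulas of length at most $s$ can be mapped in polynomial time to strings of $\ell^{1-\delta}s^{O(1)}$ bits that determine whether some formula on the list is satisfiable. Then $\mathsf{NP}=\mathsf{coNP}$.*

The second criterion detects logarithmic factors.

**Definition 3.2.** A problem *encodes lookups* if there are a positive integer $\gamma$ and an algorithm with the following behaviour. Let $q=2^b$, $t=q^\gamma$ and $U=[t]\times\{0,\dots,q-1\}$, identified with $\mathbb F_2^{(\gamma+1)b}$. The algorithm receives $q$, a nondeterministic circuit $\Gamma$ of size at most $q$ accepting a subset of $U$, and a *table* $a:[t]\to\{0,\dots,q-1\}$. In time $q^{O(1)}$ it outputs an instance with parameter $O(t)$. This is a yes-instance if and only if $\Gamma$ accepts $(i,a(i))$ for some $i$.

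The next theorem is the collision and affine-hull argument of Tian, Pan and Xiao [25], which builds on [12]. We prove it in the form that we need.

**Theorem 3.3.** *If a problem encodes lookups and has a compression with $o(k\log k)$ bits, then $\mathsf{NP}=\mathsf{coNP}$.*

*Proof.* For large $q$, the compressed instance has fewer than $tb$ bits, while there are $2^{tb}$ tables. So for each $\Gamma$, two distinct tables *collide*, that is, give the same string. A collision can be guessed and verified in time $q^{O(1)}$.

*Claim.* There is a nondeterministic polynomial-time procedure that takes a nondeterministic circuit $\Delta$ accepting a set $A\subseteq\mathbb F_2^N$. It has a run that does not abort. Every such run outputs a list that contains $A$ whenever $|A|=1$.

*Proof of Claim.* For $j\le N$ and an affine map $h:\mathbb F_2^j\to U$, let $\Gamma_h$ accept the images under $h$ of the length-$j$ prefixes of members of $A$. It has size $O(|\Delta|+Nb)$. So we can choose a large enough $q$, polynomial in $|\Delta|+N$, with $|\Gamma_h|\le q$.

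Start with the list $L$ consisting of the empty string. For $j=1,\dots,N$, extend each string of $L$ by both bits. Then repeat the following while $|L|\ge2|U|^2$, aborting if a guess is wrong.

1. Guess an affine map $h$ with $h(L)=U$.
2. Guess tables $a\ne a'$ that collide for $\Gamma_h$, and pick $i$ with $a(i)\ne a'(i)$.
3. Delete from $L$ a string $z$ with $h(z)=(i,a(i))$.

The map in step 1 exists. The values of a random affine map are uniform and pairwise independent. By Chebyshev's inequality, it misses a given element of $U$ with probability at most $|U|/|L|\le1/(2|U|)$.

Suppose that $A=\{x\}$ and that a deleted string $z$ is a prefix of $x$. Then $\Gamma_h$ accepts only $(i,a(i))$. So $a$ gives a yes-instance and $a'$ gives a no-instance, contradicting the collision. Hence $x$ is on the final list. $\diamond$

We now certify that a circuit $\varphi$ on $n$ variables is unsatisfiable. Describe affine subspaces of $\mathbb F_2^n$ canonically by strings of a fixed length, using Gaussian elimination. For $0\le r\le n$, let $\Delta_r$ accept the descriptions of the affine hulls of $r+1$ affinely independent satisfying assignments. Perform the following round $n+1$ times, and then accept.

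1. Apply the Claim to each $\Delta_r$, and let $\mathcal L$ be the set of all subspaces listed.
2. Test all points of each member of $\mathcal L$ that has at most $|\mathcal L|$ points. Abort if one satisfies $\varphi$.
3. Guess a linear form $\lambda$ that is nonconstant on every other member of $\mathcal L$, and verify this. Replace $\varphi$ by $\varphi\wedge(\lambda=0)$.

A random linear form is constant on a subspace $A$ with probability $1/|A|$, so $\lambda$ exists by the union bound. Thus some run accepts if $\varphi$ is unsatisfiable.

Suppose that $\varphi$ is satisfiable, and that the affine hull $A$ of its satisfying assignments has dimension $r$. Then $\Delta_r$ accepts only $A$, so $A\in\mathcal L$. If the round does not abort, then $\lambda$ is nonconstant on $A$, and hence on the satisfying assignments. The new circuit is therefore satisfiable, and its hull has smaller dimension. This cannot happen $n+1$ times. ∎

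### 3.2 Derivation of Theorems 1.1–1.5

- Theorem 1.1 follows from Lemma 4.1 and from Theorem 3.3 with Lemmata 7.2 and 7.3.
- Theorem 1.2 follows from Lemma 7.4 and from Theorem 3.3 with Lemmata 7.1 and 7.2.
- Theorem 1.3 follows from Lemmata 4.2 and 6.2.
- Theorem 1.4 is Lemma 6.1.
- Theorem 1.5 follows from Lemmata 4.1, 4.3, 6.2 and 6.3.

## 4 Reduction Rules

In this section the problem is treewidth-bounding, and $R_0,\dots,R_\rho$ is an $(O(k),O(1))$-protrusion decomposition of the input graph.

### 4.1 Replacing protrusions by tables

The first lemma follows the approach of [21], but records optima instead of counts.

**Lemma 4.1.** *Min and max problems compress to $O(k\log k)$ bits, and eq problems to $O(k^2)$ bits.*

*Proof.* For each $i\ge1$ and each type $\tau$, compute the costs of the sets of type $\tau$ in $G_i$. Record whether there is such a set. If there is, also record:

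- for min, the least cost, capped at $k+1$;
- for max, the greatest cost, capped at $k$;
- for eq, the set of all costs that are at most $k$.

Output these records, $k$, the graph $G[R_0]$ and the labelled sets $B_i$. This takes the stated number of bits.

Consider a set $S_0\subseteq R_0$ and types $\tau_1,\dots,\tau_\rho$ that agree with $S_0$ on the boundaries. Whether the corresponding sets of $G$ are feasible can be decided by gluing fixed representatives of these types to $G[R_0]$. The size of such a set is $|S_0|$ plus the sum of the costs. Hence the output determines the answer. ∎

### 4.2 Protrusion replacement for maximization problems

Without FII, a protrusion need not have a small equivalent. For maximization it is enough to find a small graph that is no better.

**Lemma 4.2.** *Max problems have kernels with $O(k^2)$ vertices.*

*Proof.* For each $i\ge1$ and each type occurring in $G_i$, fix a set of that type and of greatest cost. Mark $k$ of its vertices in $R_i$, or all of them if there are fewer. Let $Z$ consist of $R_0$ and the marked vertices, so $|Z|=O(k^2)$.

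Every yes-instance has a feasible set $S$ with
$$|S\cap Z|\ge k.\tag{1}$$
Indeed, take a feasible set of size at least $k$, and exchange its part in each $G_i$ for the fixed set of the same type. The size does not decrease. Either some part now has $k$ marked vertices, or the whole set lies in $Z$.

The set $Z$ is an $O(1)$-modulator. Proposition 2.1(b) gives an $(O(k^2),\beta)$-protrusion decomposition with centre $R_0'\supseteq Z$ and protrusions $G_i'$, where $\beta$ is a constant.

For a $\beta$-boundaried graph $F$, let $\omega_F(\tau)$ be the greatest cost of a set of type $\tau$, undefined if there is none. Write $F'\preceq F$ if $\omega_{F'}$ and $\omega_F$ have the same domain and $\omega_{F'}\le\omega_F$ on it. There are finitely many domains. By Dickson's lemma, every set of vectors of nonnegative integers of a fixed dimension has finitely many minimal elements. So there is a finite family $\mathcal M$ such that every $F$ has some $F'\in\mathcal M$ with $F'\preceq F$.

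Replace each $G_i'$ by some $F_i\in\mathcal M$ with $F_i\preceq G_i'$, found with Proposition 2.2. The resulting graph $G^*$ has $O(k^2)$ vertices. We output $(G^*,k)$.

Suppose that $(G,k)$ is a yes-instance, and take $S$ as in (1). Every type occurring in $G_i'$ also occurs in $F_i$. So $S\cap R_0'$ extends to a feasible set of $G^*$, which has size at least $k$.

Conversely, take a feasible set of $G^*$. Its part in each $F_i$ can be exchanged for a set in $G_i'$ of the same type and at least the same cost. This gives a feasible set of $G$ that is at least as large. ∎

### 4.3 Protrusion replacement for annotated problems

**Lemma 4.3.** *Annotated min and eq problems have kernels with $O(k^2)$ and $O(k^3)$ vertices, respectively.*

*Proof.* We argue as in [6]. For each $i$ and $\tau$, mark a cheapest subset of $Y\cap V(G_i)$ of type $\tau$, if its cost is at most $k$. For eq, mark one such subset for each attainable cost $j\le k$. Let $Z$ consist of $R_0$ and the marked vertices. Its size is $O(k^2)$ or $O(k^3)$, and by exchanging parts we may replace $Y$ by $Y\cap Z$.

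Take a protrusion decomposition whose centre contains $Z$. Solutions now meet each protrusion only in its boundary. Replace each protrusion by a smallest boundaried graph in which every subset of the boundary has the same type as before. Only finitely many replacement graphs are needed. ∎

## 5 Combinatorial results

### 5.1 Modulators for quasi-coverable problems

The next lemma uses the separator recursion of [14].

**Lemma 5.1.** *For every $r$ there is an $\eta$ such that the following holds. If $G$ is embedded with Euler genus at most $r$ and $\mathrm{tw}(G-R^r_G(S))\le r$, then $G$ has an $\eta$-modulator of size at most $|S|$.*

*Proof.* Call $(F,U)$ *good* if $F$ has Euler genus at most $r$ and $\mathrm{tw}(F-B_F^r(U))\le r$. Add to $G$ a vertex in each face at radial distance at most $r$ from $S$, and join it to the vertices of that face. This supergraph forms a good pair with $S$, so it suffices to treat good pairs.

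Goodness is preserved by passing to a component and by contracting edges. By [13], a connected graph of bounded genus and treewidth at least $c\ell$, for a suitable constant $c$, contracts to a triangulated $\ell\times\ell$ grid with one corner joined to the whole perimeter. For large $\ell$, this graph has $\Omega(\ell^2)$ subgrids of side $r+2$ at pairwise distance greater than $2r$. In a good pair, each of them meets $B^r(U)$. Hence good pairs satisfy $\mathrm{tw}(F)=O(\sqrt{|U|+1})$.

Let $u=|U|\ge1$. It follows that $F$ has a separation $(A_1,A_2)$ whose separator $X$ has size at most $b\sqrt u$, where $b\ge1$ is a constant, and where each $A_i\setminus X$ contains at most $2u/3$ vertices of $U$. The pairs $(F[A_i],(U\cap A_i)\cup X)$ are good. Their second entries have sizes $u_i$ with
$$u/3\le u_i\le 2u/3+b\sqrt u,\qquad u_1+u_2\le u+2b\sqrt u .$$

Choose $\eta$ to bound the treewidth of good pairs with $u\le1200b^2$. We show by induction that for $u\ge400b^2$ there is an $\eta$-modulator of size at most $u-20b\sqrt u$. For $u\le1200b^2$ the empty set works. Otherwise $400b^2\le u_i<u$, and $X$ together with the modulators of the two sides has size at most
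$$u+3b\sqrt u-40b\sqrt{u/3}\le u-20b\sqrt u .\qquad∎$$

### 5.2 Storing words in weights

To test whether a stored number $a$ equals a guess $y$, we would like to pay $(a-y)^2$. The obstacle is the product $ya$, since each weight can be used only once. Storing all multiples $2^ja$ would cost the logarithmic factor that we want to gain. Instead we share weights between many numbers, so that each number can be recovered from many disjoint sets of weights. Such recovering sets are familiar from codes for private information retrieval [11].

**Lemma 5.2.** *Let $q=2^b$ and $\nu=q^2+2$. There are a set $C$ of $O(q^2)$ cells and $\nu$-element sets $C(p,y)\subseteq C$, for $p\in\mathbb F_q^2$ and $0\le y<q$, with the following property. For every $a:\mathbb F_q^2\to\{0,\dots,q-1\}$ there are weights $w:C\to\{0,\dots,2q^3\}$ such that, for all $p$ and $y$,*
$$w(C(p,y))=2q^3+(a(p)-y)^2 .$$
*All these objects are computable in time $q^{O(1)}$.*

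*Proof.* For a line $L$, let $a(L)$ be the integer sum of $a$ over its points. We use the following cells:

- for each point $p$, a *square cell* of weight $a(p)^2$ and a *point cell* of weight $2a(p)$;
- for each nonvertical line $L$, a *line cell* of weight $2(q^2-a(L))$;
- for each $y$, an *offset cell* of weight $y^2+2q^2(q-y)$;
- $q^2$ *dummy cells* of weight zero.

Let $L_1,\dots,L_y$ be the first $y$ nonvertical lines through $p$, in a fixed order of slopes. Let $P$ be the set of their points other than $p$. These lines meet only in $p$, so
$$\sum_{j=1}^y a(L_j)-\sum_{p'\in P}a(p')=y\,a(p).$$
Put into $C(p,y)$ the square cell of $p$, the point cells of $P$, the line cells of $L_1,\dots,L_y$ and the offset cell of $y$. These are $2+yq$ cells; add dummy cells to reach $\nu$. The total weight is
$$a(p)^2-2y\,a(p)+2yq^2+y^2+2q^2(q-y)=2q^3+(a(p)-y)^2.\qquad∎$$

### 5.3 Lookups in planar formulas

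**Lemma 5.3.** *There is a constant $\gamma\ge5$ such that, given $q,\Gamma,a$ as in Definition 3.2, we can construct in time $q^{O(1)}$ a planar formula $\varphi$ of size $O(t)$ with the following properties.*

1. *Some variables are distinguished and have weights in $\{0,\dots,2q^3\}$. All other variables have weight zero.*
2. *Every satisfying assignment makes exactly $\nu$ distinguished variables true.*
3. *There is a satisfying assignment of weight at most $2q^3$ if and only if $\Gamma$ accepts some $(i,a(i))$.*

*Proof.* Write an index $i\in[t]$ as $(j,p)$, with a *row* $j\in[q^{\gamma-2}]$ and a point $p\in\mathbb F_q^2$. Let $w_j$ be the weights of Lemma 5.2 for the function $a(j,\cdot)$. We build a drawn system and apply Proposition 2.4.

The *controller* has variables for $j,p,y$ and the guesses of $\Gamma$. It checks that $\Gamma$ accepts $((j,p),y)$. It outputs the bits of $j$ and, for each $z\in C$, a bit $c_z$ indicating whether $z\in C(p,y)$. Since $|\Gamma|\le q$, it is a circuit of size $q^{O(1)}$, with an exponent independent of $\gamma$. We draw it with polynomially many crossings and with its outputs on its lower side. Fix $\gamma\ge5$ so that this drawing has size $O(q^\gamma)$.

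Run one vertical wire down from each output, with the bits of $j$ on the left. For each row $j'$, draw a horizontal chain of constraints across these wires. The chain first compares $j$ with $j'$ bit by bit, producing a bit $r_{j'}$ that is true exactly when $j=j'$. It then carries $r_{j'}$ across the remaining wires. Where it meets the wire of $z$, add a distinguished variable of weight $w_{j'}(z)$, constrained to equal $r_{j'}\wedge c_z$.

Each row adds $O(b+q^2)$ to the size, so the total size is $O(t)$. In a solution, the true distinguished variables are the cells $C(p,y)$ of row $j$. Their weight is $2q^3+(a(j,p)-y)^2$. ∎

## 6 Problems without small kernels

A kernel must output an instance of the same problem. We exploit this by adding easily recognized feasible sets that make all small instances easy.

### 6.1 No polynomial kernel for minimization

The proof combines delayed diagonalization [22] with repeated application of a kernel, as in [8].

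**Lemma 6.1.** *There are coverable planar $p$-min-CMSO and $p$-eq-CMSO problems with no polynomial kernel unless $\mathsf P=\mathsf{NP}$.*

*Proof.* **A slowly growing function.** Let $M_0$ be a deterministic one-tape machine that starts on a blank tape and works in stages $i=1,2,\dots$. In stage $i$, for each $j\le i$, it searches by brute force for a planar graph on $h\ge2$ vertices whose 3-colourability the $j$-th Turing machine does not decide correctly within $h^{i^2}$ steps. It writes each graph down, using at least $h$ steps. At the end of the stage it enters a *marked* state once. Let $d(N)$ be the number of marked configurations among the first $N$.

Assume $\mathsf P\ne\mathsf{NP}$. Planar 3-colourability is NP-complete [17], so every search ends and $d$ is unbounded. Moreover,
$$\text{planar 3-colourability is not decidable in time }h^{O(d(h)+1)}.\tag{2}$$
Indeed, suppose that machine $j$ decides it within $h^{c(d(h)+1)}$ steps for all $h\ge2$. Take $i\ge\max(j,c)$. The graph found for $j$ in stage $i$ has $d(h)<i$. So machine $j$ answers correctly on it within $h^{ci}\le h^{i^2}$ steps, a contradiction.

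**The problem.** A coloured graph is *well formed* if it is the disjoint union of the following parts, with the leaves described below:

- a planar graph $H$ on $h\ge2$ vertices;
- the grid $W$ of a string $0^N$;
- a rooted tree $T$.

Each vertex of $K=V(H)\cup V(W)$ has one blue leaf, and each vertex in the first row of $W$ has one green leaf. Let $Q$ consist of $K$ and the blue leaves. Let $D$ be the set of grid vertices at which the run of $M_0$ has its head in the marked state. It is MSO-definable, and $|D|=d(N)$.

An *escape* is obtained from $Q$ by removing the blue leaves of a set $A$ and adding a set $B$, where one of the following holds:

1. $A=V(H)$, and $B$ is the set of green leaves;
2. $A=V(H)$, and $B$ is the set of children of an inner node of $T$;
3. $A=D$, and $B$ is a root-to-leaf path of $T$ without the root.

In a well-formed graph the escapes are feasible, and $Q$ is feasible if $H$ is 3-colourable. Nothing else is feasible in any graph. This defines a $p$-min-CMSO problem $\Pi$.

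Every feasible set contains $K$, and all vertices of $T$ lie on one face. So $K$ and the root of $T$ witness that $\Pi$ is coverable.

The least size $e$ of an escape is computable in polynomial time. Hence an instance can be solved in polynomial time unless $|Q|\le k<e$. In that case it is equivalent to the 3-colourability of $H$, and $|B|>|A|$ for every escape. This means that $N>h$, that inner nodes have more than $h$ children, and that all leaves of $T$ have depth greater than $d(N)\ge d(h)$. In particular,
$$|V(T)|\ge h^{d(h)}.\tag{3}$$

**The lower bound.** Suppose that $\Pi$ has a polynomial kernel. Given $H$, let $N=h+1$, let $T$ be the complete $N$-ary tree of depth $d(N)+1$, and let $k=|Q|=O(h^2)$. This instance is built in time $h^{O(d(h)+1)}$. It has $e>k$, so it is equivalent to the 3-colourability of $H$.

Its kernel has at most $h^c$ vertices, for a constant $c$. Either we solve the kernel in polynomial time, or it gives an equivalent planar graph $H'$ on $h'$ vertices. In the second case, $(h')^{d(h')}\le h^c$ by (3). If $d(h)>c$, this forces $h'<h$.

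Repeat until $d(h)\le c$, at which point $h$ is bounded by a constant. There are at most $h$ rounds, so this algorithm contradicts (2).

For eq, declare all supersets of feasible sets feasible. The answers agree with those of $\Pi$ when $k\le|V(G)|$ and are negative otherwise, so the same proof applies. ∎

The annotated version of $\Pi$ is in NP. Hence NP-hardness cannot be dropped from the second theorem of [6].

### 6.2 The quadratic bounds

Fix a nondeterministic one-tape machine $M$ for padded SAT, and call $x$ *good* if $M$ accepts it in fewer than $|x|$ steps. We choose $M$ so that formulas of length at most $s$ are encoded in polynomial time by strings of a common length $N=s^{O(1)}$, which are good exactly for the satisfiable formulas. Goodness is MSO-definable on grids.

A *bundle* is a nonempty disjoint union of grids of strings $x_1,x_2,\dots$, with the following additions. Each grid vertex has one blue leaf. First-row vertices may have further neighbours called *hubs*. Each hub is adjacent to one grid vertex and has at least one red leaf.

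Let $K$ be the set of grid vertices and $K'$ the set of blue leaves, and put $m=|K|=\sum_i|x_i|^2$. Every vertex is within bounded distance of $K$. In this subsection each grid is required to have exactly one hub, and $L_i$ is the set of red leaves at the $i$-th grid.

**Lemma 6.2.** *Unless $\mathsf{NP}=\mathsf{coNP}$, there are a coverable planar max problem and an annotated coverable planar min problem with no kernel with $O(k^{2-\varepsilon})$ vertices for any $\varepsilon>0$.*

*Proof.* In the max problem, the feasible sets of a bundle are $K$ and the sets $L_i$ with $x_i$ good. In other planar graphs all sets are feasible. A planar no-instance therefore has $|K|<k$ or fewer than $k$ vertices, so the problem is coverable.

In the min problem, the feasible sets of a bundle are the sets $K\cup L_i\cup L_j$ with $i\ne j$, and the sets $K\cup K'\cup L_i$ with $x_i$ good. Other graphs have none. All feasible sets contain $K$, so the problem is coverable.

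We first show that instances with $n$ vertices compress to $O(\sqrt n)$ bits. Only bundles need attention.

For max, the answer is yes if $k\le m$. Otherwise let $I=\{i:|L_i|\ge k\}$. Then $|I|\le n/m$.

For annotated min, the answer is yes if there is a solution $K\cup L_i\cup L_j$, which is easy to test. Otherwise let $I$ be the set of all $i$ such that $K\cup K'\cup L_i$ lies in $Y$ and has size at most $k$. For distinct $i,j\in I$,
$$m+|L_i|+|L_j|>k\ge2m+|L_j|,$$
so $|L_i|>m$. Again $|I|\le n/m$.

In both cases, the answer is yes exactly when some $x_i$ with $i\in I$ is good. By the Cauchy–Schwarz inequality, $\sum_{i\in I}|x_i|\le\sqrt{|I|m}\le\sqrt n$. So listing these strings is the required compression.

Now take $\ell$ strings of length $N$. Build their bundle with $|L_i|=m+1$, where $m=\ell N^2$. Put $k=m+1$ for max, and put $k=3m+1$ and $Y=V(G)$ for min. Each instance is a yes-instance exactly when some string is good. A kernel with $O(k^{2-\varepsilon})$ vertices, followed by the compression above, gives $O((\ell N^2)^{1-\varepsilon/2})$ bits. Proposition 3.1 applies. ∎

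### 6.3 The cubic bound

We use Behrend's construction [3], which was brought to kernel lower bounds in [10]. For fixed $\xi>0$ and given $u$ and $N$, it yields a set $A\subseteq\{0,\dots,P-1\}$ with $|A|=u$ and $P=u^{1+\xi}N^{O(1)}$ such that
$$a_1+\dots+a_N=Na_0\ \text{ with all }a_j\in A\quad\Longrightarrow\quad a_0=a_1=\dots=a_N.\tag{4}$$
To see this, consider the vectors in $\{0,\dots,g-1\}^D$. At least $g^{D-2}/D$ of them have the same Euclidean norm. Read them as numbers in base $Ng$. Sums of $N$ such numbers have no carries, so strict convexity gives (4). Take $D$ to be a large constant and $g=\lceil(Du)^{1/(D-2)}\rceil$.

**Lemma 6.3.** *Unless $\mathsf{NP}=\mathsf{coNP}$, there is a coverable planar eq problem such that, for every $\varepsilon>0$, it has no compression with $O(k^{2-\varepsilon})$ bits and its annotated version has no kernel with $O(k^{3-\varepsilon})$ vertices.*

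*Proof.* We use bundles of grids of all-zero strings, with hubs coloured $0$, $1$ or $2$. A *selection* $\sigma$ in a grid consists of one hub of colour $0$ or $1$ at each first-row vertex, and one hub of colour $2$. The colours of the former spell a string. Write $L(\cdot)$ for the set of red leaves of the given hubs. The feasible sets are:

- (i) $K\cup K'\cup L(\sigma)$, where $\sigma$ spells a good string;
- (ii) $K\cup K''\cup L(\sigma)\cup L(z)$, where $K''\subseteq K'$, $\sigma$ is any selection, and $z$ is any hub outside $\sigma$.

Other graphs have no feasible sets. The problem is MSO-definable and coverable.

**Annotated $n$-vertex instances compress to $O(n^{2/3}\log n)$ bits.** Call a hub *alive* if all its red leaves lie in $Y$, and *small* if it has at most $m$ red leaves. Solutions of kind (ii) can be found in polynomial time: try each grid and each $z$, and compute the attainable sizes column by column. So assume that there is none. Also assume that $K\cup K'\subseteq Y$ and $k\le n$, since otherwise the answer is no.

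A solution of kind (i) must use every small alive hub $z$. Otherwise, trading $|L(z)|$ vertices of $K'$ for $L(z)$ would give a solution of kind (ii). A selection has at most $\sqrt m+1$ hubs, so we reject if there are more small alive hubs than that. At most $\sqrt m+1+n/m$ alive hubs remain.

For each alive hub, record its grid, the side of that grid, its column, its colour and its number of red leaves. The set of distinct records and the number $k-2m$ determine the answer.

There are at most $3m$ pairs of a first-row vertex and a hub colour. If one pair has $r$ distinct records, it has at least $r^2/2$ red leaves. So there are at most $\sqrt{6mn}$ distinct records. Use this bound if $m\le n^{1/3}$, and the previous bound otherwise. In both cases there are $O(n^{2/3})$ records of $O(\log n)$ bits each.

**Composition.** Take $\ell$ strings of length $N$. Let $u=\lceil\sqrt\ell\,\rceil$, and take $A$ and $P$ as in (4). After repeating some strings, index them as $x^{i,a}$ with $i\in[u]$ and $a\in A$. Use $u$ grids of side $N$, so $m=uN^2$, and put $E=m+NP+1$. For each $i$ and $a$, add to grid $i$:

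- at each column $j$, a hub of colour $x^{i,a}_j$ with $E+a$ red leaves;
- at the first column, a hub of colour $2$ with $E+N(P-a)$ red leaves.

Set $k=2m+(N+1)E+NP$ and $Y=V(G)$. Sets of kind (ii) have size at least $m+(N+2)E>k$. Consider a set of kind (i) whose hubs belong to $a_1,\dots,a_N$ and, for colour 2, to $a_0$. It has size $k+\sum_{j=1}^N a_j-Na_0$. By (4), this equals $k$ exactly when all its hubs belong to the same $a$. So the answer is yes if and only if some $x^{i,a}$ is good.

We have $k\le\ell^{(1+\xi)/2}N^{O(1)}$. For small $\xi$, a compression with $O(k^{2-\varepsilon})$ bits therefore meets the hypothesis of Proposition 3.1. An annotated kernel with $O(k^{3-\varepsilon})$ vertices gives a compression with $O(k^{2-2\varepsilon/3}\log k)$ bits, so it is excluded too. ∎

## 7 Implications of our results

### 7.1 Problems that encode lookups

Both domination problems are coverable, since their solutions are dominating sets of the underlying graph.

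Given a planar formula $\varphi$ with weights $w$, replace each variable $x$ with $\delta_x$ occurrences by a cycle of length $2(\delta_x+2)$. Label its vertices alternately $x$ and $\bar x$. Reserve a separate pair of consecutive vertices for each occurrence, in the cyclic order of the drawing, and one more pair for the weight.

The next gadget uses a directed odd cycle, as in the NP-hardness proof of [16].

**Lemma 7.1.** *From $(\varphi,w)$ one can build a planar digraph on $O(|\varphi|+\sum_x w(x))$ vertices and a number $k_0=O(|\varphi|)$ with the following property. The solutions of Independent Directed Domination, with no size bound, correspond to the satisfying assignments, and an assignment of weight $\theta$ gives a solution of size $k_0+\theta$. In particular, the planar problem encodes lookups.*

*Proof.* A set $S$ is a solution exactly when, for every $v$, we have $v\in S$ if and only if $v$ has no out-neighbour in $S$.

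Orient each variable cycle cyclically. Its vertices get no other outgoing arcs. So $S$ contains exactly one of its two label classes, which we read as the true literal. Add $w(x)$ vertices, each with a single arc to the vertex $\bar x$ reserved for the weight. They belong to $S$ exactly when $x$ is true.

For each clause, add a vertex $c$ with arcs to the reserved vertices labelled by its literals. Also add arcs $v_1\to c'\to c$ and a triangle $v_1\to v_2\to v_3\to v_1$ on new vertices.

If the clause is satisfied, then $c\notin S$, and the gadget contributes exactly $c'$ and $v_3$. Otherwise $c\in S$ and $c'\notin S$. The conditions on the triangle then give $v_1\in S\Leftrightarrow v_1\notin S$, which is impossible.

Take $k_0$ to be $\sum_x(\delta_x+2)$ plus twice the number of clauses. For lookups, apply this to Lemma 5.3 with $k=k_0+2q^3=O(t)$. ∎

**Lemma 7.2.** *Planar Acyclic Dominating Set encodes lookups.*

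*Proof.* Take $(\varphi,w)$ from Lemma 5.3. A *forced* vertex is a new vertex with $k+1$ leaves; it belongs to every solution of size at most $k$. Add the following to the variable cycles.

- For each cycle edge $uv$, add one forced vertex and $k+1$ further vertices, all adjacent to both $u$ and $v$.
- For each variable $x$, attach $w(x)$ leaves to the vertex $\bar x$ reserved for the weight.
- For each clause, take the reserved vertices labelled by the negations of its literals. Join them into a cycle by paths that each have two forced inner vertices.

Each clause cycle can be drawn around the star of its clause in the incidence graph, so the graph is planar. Let $k_0$ be $\sum_x(\delta_x+2)$ plus the number of forced vertices. Put $k=k_0+2q^3=O(t)$.

Let $S$ be a solution. It contains an end of each cycle edge, because of the $k+1$ common neighbours. It does not contain both ends, because of the triangle with the forced vertex. So $S$ defines an assignment. No clause cycle lies in $S$, so this assignment is satisfying. The leaves of true variables must be in $S$, so its weight is at most $2q^3$.

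Conversely, given such an assignment, take the forced vertices, the vertices labelled by true literals and the leaves of true variables. This set is dominating and has size at most $k$. In the subgraph that it induces, only the clause cycles could be cycles, and each of them misses a vertex. ∎

**Lemma 7.3.** *Some coverable planar $p$-max-CMSO problem encodes lookups.*

*Proof.* Represent a planar formula by its incidence graph, with each edge subdivided by a vertex whose colour gives the sign. Let $K$ be the vertex set of this graph, and allow red leaves at the variables. The feasible sets are $K$ and, for each satisfying assignment, $K$ together with the red leaves of the true variables. In other planar graphs all sets are feasible. As in Lemma 6.2, the problem is coverable.

Given the formula of Lemma 5.3, attach $2q^3-w(x)$ red leaves to each distinguished variable $x$. Put $k=|K|+2q^3(\nu-1)$, which is $O(t)$ because $\gamma\ge5$. A satisfying assignment of weight $\theta$ gives a set of size $|K|+2q^3\nu-\theta$. This is at least $k$ exactly when $\theta\le2q^3$. ∎

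### 7.2 A matching kernel

**Lemma 7.4.** *Planar Independent Directed Domination has a kernel with $O(k\log k)$ vertices.*

*Proof.* By Lemma 5.1 and Proposition 2.1, we either reject or obtain an $(O(k),O(1))$-protrusion decomposition of the underlying graph $G$. Split each $R_i$ into $O(1)$ parts, so that all components of $G[R_i]$ have neighbourhood exactly $B_i$. Let $H$ be obtained from $G[R_0]$ by adding, for each $i\ge1$, a vertex $h_i$ adjacent to $B_i$. It is a minor of $G$, so it is planar with $O(k)$ vertices and edges.

For $v\in R_0$, a variable $x_v$ says that $v\in S$. For $v\in B_i$, a variable $y_{i,v}$ says that $v$ has an out-neighbour in $S\cap R_i$. Let $\alpha_i=(x_v,y_{i,v})_{v\in B_i}$.

Let $\omega_i(\alpha_i)$ be the least size of a set $S\cap R_i$ that is consistent with $\alpha_i$ and satisfies the condition of the problem at every vertex of $R_i$. Set it to $k+1$ if this size exceeds $k$ or there is no such set. These values are computed in polynomial time by dynamic programming on $G_i$.

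The input is a yes-instance if and only if the variables can be set so that:

- (a) each $x_v$ is true exactly when all $y_{i,v}$, and all $x_u$ for out-neighbours $u\in R_0$ of $v$, are false;
- (b) $\sum_v x_v+\sum_i\omega_i(\alpha_i)\le k$.

We draw a system for these conditions, starting from a plane drawing of $H$ with a small disc around each vertex. In the disc of $v\in R_0$, place a chain of constant-size gadgets, one per incident edge in cyclic order. The chain passes on a copy of $x_v$ and the running disjunction needed for (a), which is tested at its end. In the disc of $h_i$, place a copy of $\alpha_i$. Each edge of $H$ carries at most two wires. This enforces (a) with size $O(k)$.

For (b), add auxiliary edges to make $H$ connected, and take a spanning tree. The boundary of a thin neighbourhood of the tree and the discs is a simple closed curve. It passes next to every disc and crosses each edge at most twice. Cut it open and run $L=O(\log k)$ parallel wires along it, where $L$ is large enough to hold the sum in (b). The wires start at zero.

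Next to each disc, insert one ripple-carry adder, drawn as a chain of $L$ constraints across the wires. Its $j$-th constraint receives the $j$-th bit of the running sum, the carry, and a copy of $x_v$ or $\alpha_i$. It adds the $j$-th bit of $x_v$ or $\omega_i(\alpha_i)$, and passes the new carry and the copy to the next constraint. A final chain compares the sum with $k$.

Each of the $O(k)$ adders has size $O(L)$. Each of the $O(k)$ crossings of the curve with an edge causes $O(L)$ crossings of wires. So the system has size $O(k\log k)$. Apply Proposition 2.4, and then Lemma 7.1 with all weights zero and parameter $k_0$. ∎

## 8 Open Problems and Further Directions

**Further extensions.** The quadratic and cubic bounds are shown to be optimal only in their exponents, and our lower bounds concern deterministic algorithms. Can the remaining $k^{o(1)}$ factors be determined? The problems of Section 6 are artificial. It would be useful to have a natural condition, weaker than FII, that guarantees kernels with $O(k\log k)$ vertices.

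**Some concrete open problems.** Does undirected Independent Dominating Set have a linear kernel on planar graphs? Our reductions need clauses with three literals that no solution within the budget can violate, and we do not know how to build them for this problem. We also do not know whether planar Acyclic Dominating Set has a kernel with $O(k\log k)$ vertices.
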